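\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{opt}}

\title{Sparse Covering Integer Programs Online, Without Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a \emph{covering integer program} (CIP)
\[
\min\{c^\top x \mid Ax\ge \mathbf 1,\ \mathbf 0\le x\le u,\ x\in\Z^n\}
\]
with non-negative data, whose constraints are revealed one by one to an
algorithm that may never decrease a variable. Suppose that $A$ has at most $k$
non-zeroes per row and at most $\ell$ per column. Gupta and Nagarajan proved
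that the linear relaxation has an $O(\log k)$-competitive algorithm, and that
the CIP has a randomized $O(\log k\cdot\log\ell)$-competitive one.

\medskip
We give a short, self-contained proof of both results. It has no dual
variables: one lemma charges each primal update directly to the optimal
solution. This lemma already covers upper bounds, knapsack cover inequalities
and unknown values of $k$ and $\ell$. The integer solution is obtained by
independent rounding, repeated on any constraint that it fails to satisfy.
\end{abstract}

\section{Introduction}\label{sec:intro}

A covering integer program (CIP) asks for the cheapest way to meet a list of
demands when each item is available in a limited number of copies:
\begin{alignat*}{2}
\min\quad & \textstyle\sum_{i=1}^n c_ix_i \\
\text{subject to:}\quad & \textstyle\sum_{i=1}^n a_{ij}x_i\ge 1 &\qquad& \forall j\in[m],\\
& 0\le x_i\le u_i,\quad x_i\in\Z && \forall i\in[n].
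\end{alignat*}
The data are non-negative, and $u_i=\infty$ is allowed. We write
$S_j=\{i\mid a_{ij}>0\}$. The \emph{row sparsity} is $k=\max_j|S_j|$, and the
\emph{column sparsity} $\ell$ is the largest number of sets $S_j$ that share a
variable. Without the integrality requirement we have a covering linear program
(CLP). The two optimal values are denoted $\OPT_{IP}$ and $\OPT_{LP}$.

In the \emph{online} problem an oblivious adversary presents the constraints in
order, and each must be satisfied on arrival by increasing variables. Gupta and
Nagarajan~\cite{GN} obtained (a) a deterministic $O(\log k)$-competitive
algorithm for CLPs, and (b) a randomized $O(\log k\cdot\log\ell)$-competitive
algorithm for CIPs. We reprove these results with the explicit ratios
\[
\text{(a)}\quad 4\log(2k+2)\qquad\text{and}\qquad
\text{(b)}\quad 12\,\lceil 4\ln(2\ell)\rceil\,\log(2k+2),
\]
where $\log$ is to base $2$. Both bounds allow arbitrary coefficients and upper
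bounds, and neither algorithm is told $k$ or $\ell$. The proofs rely on no
outside result.

\medskip\noindent{\bf Our Techniques.}
The analysis in~\cite{GN} maintains a dual solution whose entries rise and fall.
It is carried out once without upper bounds, and again for a damped update that
respects them. The rounding then needs an integrality gap bound for a knapsack
subproblem. We keep the primal update of~\cite{GN} and the plan of solving a
strengthened LP and rounding it, but none of these three arguments is needed.

Instead we fix a target $z$, a multiple of the optimal solution, and charge each
update to the variables with $x_i<z_i$. A charge of $\theta c_iz_i$ comes with a
growth of $x_i+z_i/k$ by a factor of $2^\theta$, and there is only room for
growth by a factor of $k+1$. The last charge to each variable is paid for
separately. Thus it does not matter if an update overshoots $z_i$ or is cut off
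at $u_i$, and no damping is required.

For CIPs we require the fractional solution to cover a knapsack cover inequality
$\Theta(\log\ell)$ times over. This only rescales the target $z$, so the
requirement may grow as constraints arrive. Rounding each variable to a
neighbouring integer then rarely violates a constraint, and when it does we round
that constraint's variables again.

\medskip\noindent{\bf Related Work.}
Multiplicative updates for online covering go back to Alon et al.~\cite{AAABN}
and Buchbinder and Naor~\cite{BN}. Feige and Korman~\cite{Korman} showed that,
under a complexity assumption, the product of two logarithms is unavoidable in
polynomial time. The simplest earlier proof of (a) that we know is by Buchbinder,
Chen, Gupta, Nagarajan and Naor~\cite{BCGNN} (see also~\cite{ABC}). It treats
CLPs without upper bounds by a continuous process, and still raises and lowers
duals. For (b) we know of no proof other than that of~\cite{GN}.

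\emph{Analyses without duals.}
Comparing with the optimum through a logarithmic potential is an established
idea; see~\cite{BGMN} for set cover. The argument closest to ours is due to
Anand, Ge, Kumar and Panigrahi~\cite{AGKP}. In their problem each constraint
comes with $k$ suggested solutions, and the benchmark $z$ must dominate one
suggestion for every constraint. They analyze a continuous algorithm using the
potential
\[
\sum_{i:\,x_i\le z_i}c_iz_i\ln\frac{(1+1/k)z_i}{x_i+z_i/k}.
\]
Our Lemma~\ref{lem:charge} is a discrete relative of their calculation: the
quantity $x_i+z_i/k$ and the restriction to variables below the benchmark both
appear there. What we add is that, for the update of~\cite{GN}, the argument works
against \emph{every} feasible solution with $k$ the row sparsity, and that it
absorbs full-size steps and upper bounds. A different, non-constructive route to
fractional set cover, via minimax and martingales, was recently given
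in~\cite{KMPS}.

\emph{Rounding.}
Knapsack cover inequalities are due to Carr et al.~\cite{CFLP}, and were applied
to sparse CIPs by Kolliopoulos and Young~\cite{KY}. Rounding with alterations
was used for CIPs by Srinivasan~\cite{Sri}, online in~\cite{GN}, and in a
streamlined offline form by Chekuri and Quanrud~\cite{CQ}; the last two repair a
violated constraint by solving a knapsack problem. Resampling violated
constraints appears, in a much more refined form, in the offline algorithm of
Chen, Harris and Srinivasan~\cite{CHS}. From~\cite{GN} we also take the use of
random thresholds fixed in advance, and the summation of the failure
probabilities along a column.

\section{An Algorithm for Covering LPs with Upper Bounds}\label{sec:clp}

Throughout we assume that the instance is feasible. We also assume $c_i>0$: a
free variable can be set to its upper bound (or as high as needed, if it has
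none) and eliminated, which increases neither $k$ nor $\ell$.

Both of our algorithms start from $x=\mathbf 0$ and change $x$ only by the
following operation. Apart from the cut-off at $u_i$ and the use of $|T|$ in
place of $k$, it is the primal update of~\cite{GN}.

\begin{quote}
{\bf Step.} The input is a violated inequality $\sum_{i\in T}\alpha_ix_i\ge1$,
where $1\le|T|\le k$, and where $\alpha_i>0$ and $x_i<u_i$ for all $i\in T$. Let
$d=\min_{i\in T}c_i/\alpha_i$, and set
\[
x_i\ \gets\ \min\left\{u_i,\ \ x_i+\frac{d}{c_i}\Bigl(\alpha_ix_i+\frac1{|T|}\Bigr)\right\}
\qquad\forall i\in T.
\]
\end{quote}

While constraint $j$ is being processed, we denote its saturated variables, its
remaining variables and its residual demand by
\begin{equation}\label{eq:FTb}
F=\{i\in S_j\mid x_i=u_i\},\qquad T=S_j\setminus F,\qquad
b=1-\sum_{i\in F}a_{ij}u_i .
\end{equation}
These are recomputed after each step.

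\medskip\noindent{\bf Algorithm I.}
As long as constraint $j$ is violated, take a step with $\alpha_i=a_{ij}/b$ for
$i\in T$.

\medskip
This is a legal step. Indeed, a violation means that $\sum_{i\in T}a_{ij}x_i<b$,
so $b>0$ and $\sum_{i\in T}\alpha_ix_i<1$. Moreover, any feasible solution $x^*$
has $x^*\le u$, and hence
\begin{equation}\label{eq:residual}
\sum_{i\in T}\frac{a_{ij}}{b}\,x^*_i\ \ge\ 1;
\end{equation}
in particular $T\neq\emptyset$. The next two lemmas are about steps in general,
and will also serve in Section~\ref{sec:cip}.

\begin{lemma}\label{lem:stop}
If the coefficients $\alpha_i$ depend only on $j$ and $F$, then at most
$k\log(2k+2)$ steps are taken for constraint $j$.
\end{lemma}
\begin{proof}
The set $F$ only grows, so steps are taken for at most $k$ values of $F$. Fix
one, and let $i\in T$ have $c_i/\alpha_i=d$. Each step that leaves $F$ unchanged
doubles $\alpha_ix_i+1/|T|$. This quantity starts at $1/|T|$ or more, and is below
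$1+1/|T|$ at the start of every step. So if $s$ steps are taken with this $F$,
then $2^{s-1}<k+1$.
\end{proof}

\begin{lemma}\label{lem:charge}
Let $x$ result from any sequence of steps, and let $z\in\R^n_{\ge0}$ satisfy
$\sum_{i\in T}\alpha_iz_i\ge2$ for each of these steps. Then
$c^\top x\le 2\log(2k+2)\cdot c^\top z$.
\end{lemma}
\begin{proof}
Consider one step, with $x$ denoting the vector before it. The step costs at most
$d\sum_{i\in T}(\alpha_ix_i+1/|T|)\le2d$. We \emph{charge}
$d\min\{1,\alpha_iz_i\}$ to each $i\in T$ with $x_i<z_i$. The other variables of
$T$ contribute at most $\sum_{i\in T}\alpha_ix_i<1$ to
$\sum_{i\in T}\alpha_iz_i\ge2$, so the charged variables contribute more than
$1$. The charges therefore add up to at least $d$, which is at least half the
cost of the step.

It remains to show that each variable $i$ is charged at most
$\log(2k+2)\,c_iz_i$ in total. Write a charge to $i$ as $\theta c_iz_i$, so that
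\[
\theta=\frac d{c_i}\min\Bigl\{\frac1{z_i},\,\alpha_i\Bigr\}\le1
\qquad\text{and}\qquad
\frac d{c_i}\Bigl(\alpha_ix_i+\frac1{|T|}\Bigr)\ \ge\ \theta\Bigl(x_i+\frac{z_i}k\Bigr).
\]
A variable that reaches $u_i$ takes part in no further step. Hence every step
that charges $i$, except possibly the last one, multiplies $x_i+z_i/k$ by at
least $1+\theta\ge2^\theta$. This quantity is initially $z_i/k$, never decreases,
and is still below $(k+1)z_i/k$ just before the last charge. So the $\theta$'s of
the earlier charges sum to at most $\log(k+1)$, and the last one adds at most $1$.
\end{proof}

By~\eqref{eq:residual}, Lemma~\ref{lem:charge} applies to Algorithm~I with
$z=2x^*$, where $x^*$ is an optimal fractional solution. This proves result (a).

\begin{theorem}\label{thm:clp}
For CLPs of row sparsity $k$, with or without upper bounds, Algorithm~I maintains
a non-decreasing feasible solution of cost at most $4\log(2k+2)\cdot\OPT_{LP}$.
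\end{theorem}

\section{An Algorithm for Covering IPs}\label{sec:cip}

Replacing $u_i$ by $\lfloor u_i\rfloor$, we may assume that the finite upper
bounds are integers. The natural relaxation has an unbounded integrality gap, so
we truncate the coefficients of~\eqref{eq:residual}, following~\cite{CFLP}.

\medskip\noindent{\bf Knapsack Cover Inequalities.}
Let $F,T,b$ be as in~\eqref{eq:FTb}. When $b>0$, put
\[
\beta_i=\min\{1,\ a_{ij}/b\}\qquad\forall i\in T .
\]
The knapsack cover (KC) inequality for $j$ and $F$ is
$\sum_{i\in T}\beta_iw_i\ge1$.

\begin{claim}\label{cl:kc}
Let $b>0$, and let $w$ be an integer vector with $\mathbf 0\le w\le u$. If $w$
satisfies constraint $j$, then it satisfies the KC-inequality. The converse holds
if $w_i=u_i$ for all $i\in F$.
\end{claim}
\begin{proof}
If $w$ satisfies constraint $j$, then $\sum_{i\in T}(a_{ij}/b)w_i\ge1$. Truncation
either changes no non-zero term of this sum, or leaves a term equal to
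$w_i\ge1$. The converse follows from $b\beta_i\le a_{ij}$.
\end{proof}

\subsection{A Fractional Solution with Slack in the KC-inequalities}

Let $\ell_j$ be the column sparsity of the first $j$ constraints, and let
$\lambda_j=\lceil4\ln(2\ell_j)\rceil$. Both are known when constraint $j$
arrives, and both are non-decreasing in $j$.

\medskip\noindent{\bf Algorithm II.}
As long as $b>0$ and $\sum_{i\in T}\beta_ix_i<\lambda_j$, take a step with
$\alpha_i=\beta_i/\lambda_j$ for $i\in T$.

\medskip
Let $x^{(j)}$ be the vector $x$ after constraint $j$ has been processed. These
vectors are deterministic, non-decreasing in $j$, and bounded by $u$.

\begin{lemma}\label{lem:frac}
Algorithm~II is well defined, and
$c^\top x^{(m)}\le4\lambda_m\log(2k+2)\cdot\OPT_{IP}$.
\end{lemma}
\begin{proof}
Let $x^*$ be an optimal integer solution and $z=2\lambda_mx^*$. Whenever a step is
called for, Claim~\ref{cl:kc} gives
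$\sum_{i\in T}\alpha_iz_i\ge2\lambda_m/\lambda_j\ge2$. In particular
$T\ne\emptyset$, so the step is legal. Now apply Lemmas~\ref{lem:stop}
and~\ref{lem:charge}.
\end{proof}

\subsection{Rounding Online}

A \emph{rounding} of $x$ is the vector with entries $\lfloor x_i+\rho_i\rfloor$,
where the $\rho_i$ are independent and uniform in $[0,1)$. Its $i$th entry has
mean $x_i$, lies in $[0,u_i]$, and equals $u_i$ if $x_i=u_i$.

We draw one vector $\rho$ for the whole run, and maintain an integer solution
$X$, initially $\mathbf 0$. After Algorithm~II has processed constraint $j$, we do
the following.
\begin{enumerate}
\item \emph{Round.} Let $Z^{(j)}=\lfloor x^{(j)}+\rho\rfloor$, and set
$X\gets\max\{X,Z^{(j)}\}$ coordinatewise.
\item \emph{Repair.} As long as $X$ violates constraint $j$, draw a fresh rounding
$W$ of $x^{(j)}$, and set $X_i\gets\max\{X_i,W_i\}$ for all $i\in S_j$.
\end{enumerate}
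Thus $X$ is integral, non-decreasing and at most $u$, and it satisfies each
constraint once its repairs have ended.

\begin{lemma}\label{lem:fail}
A rounding $W$ of $x^{(j)}$ violates constraint $j$ with probability at most
$p_j:=1/(2\ell_j^2)$.
\end{lemma}
\begin{proof}
Take $F,T,b$ at the point where Algorithm~II finishes constraint $j$. We have
$W_i=u_i$ on $F$, so there is no violation if $b\le0$. Otherwise
$Y=\sum_{i\in T}\beta_iW_i$ has mean $\sum_{i\in T}\beta_ix^{(j)}_i\ge\lambda_j$,
and by Claim~\ref{cl:kc} a violation implies $Y<1$. Each $W_i$ is a sum of
$\lfloor x_i^{(j)}\rfloor$ ones and a Bernoulli variable, so $Y$ is a sum of
independent $[0,1]$-valued variables $Y_r$. Using Markov's inequality and
$2^{-y}\le1-y/2$ on $[0,1]$,
\[
\Pr[Y<1]\ \le\ 2\,\E[2^{-Y}]\ \le\ 2\prod_r\Bigl(1-\frac{\E[Y_r]}2\Bigr)
\ \le\ 2e^{-\lambda_j/2}\ \le\ \frac1{2\ell_j^2}.\qedhere
\]
\end{proof}

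Write $x=x^{(m)}$. Since the $Z^{(j)}$ are non-decreasing in $j$, the final cost
$c^\top X$ is at most $c^\top Z^{(m)}$ plus $\sum_{i\in S_j}c_iW_i$ for each repair
performed. The first term has expectation $c^\top x$.

\medskip\noindent{\bf Cost of the repairs.}
The $r$th repair of constraint $j$ takes place only if $Z^{(j)}$ and the $r-1$
earlier fresh roundings all violate that constraint. These $r$ roundings are
independent, so this has probability at most $p_j^r$. The repair's own rounding is
independent of whether it takes place, and has expected cost at most
$\sum_{i\in S_j}c_ix_i$. As $\sum_{r\ge1}p_j^r\le2p_j=1/\ell_j^2$, the repairs end
almost surely, and their total expected cost is at most
\[
\sum_{j=1}^m\frac1{\ell_j^2}\sum_{i\in S_j}c_ix_i
\ =\ \sum_{i=1}^nc_ix_i\sum_{j:\,i\in S_j}\frac1{\ell_j^2}
\ \le\ \sum_{i=1}^nc_ix_i\sum_{q\ge1}\frac1{q^2}\ \le\ 2\,c^\top x .
\]
Here we used that $\ell_j\ge q$ if $j$ is the $q$th constraint containing $i$.

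Altogether $\E[c^\top X]\le3\,c^\top x$, and Lemma~\ref{lem:frac} yields
result (b).

\begin{theorem}\label{thm:cip}
For CIPs of row sparsity $k$ and column sparsity $\ell$, the randomized online
algorithm above maintains a non-decreasing feasible integer solution of expected
cost at most
\[
12\,\lceil4\ln(2\ell)\rceil\,\log(2k+2)\cdot\OPT_{IP}.
\]
In particular, it is $O(\log k\cdot\log\ell)$-competitive for $k,\ell\ge2$, and a
logarithm is replaced by a constant when its argument is $1$.
\end{theorem}

Neither algorithm uses $k$, $\ell$, $m$ or $n$, and $c_i$, $u_i$ and $\rho_i$ are
needed only once variable $i$ appears in a constraint.

\medskip\noindent{\bf Remark (running time).}
By Lemma~\ref{lem:stop}, a constraint needs $O(k^2\log(2k))$ arithmetic operations
for its steps, and in expectation at most one repair. For a worst-case bound, the
repair loop can be replaced by a single deterministic repair. If a repair is
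needed then $b>0$. Starting from $v=\mathbf 0$, fill the variables of $T$ up to
their bounds, in non-decreasing order of $c_i/\beta_i$, until
$\sum_{i\in T}\beta_iv_i=2$. This gives a cheapest fractional vector in the box
with that coverage, so $c^\top v\le\sum_{i\in T}c_ix^{(j)}_i$ because
$\lambda_j\ge2$. At most one entry of $v$ is fractional, so $\lfloor v\rfloor$
satisfies the KC-inequality, and $\max\{X,\lfloor v\rfloor\}$ satisfies constraint
$j$ by Claim~\ref{cl:kc}. This repair occurs with probability at most $p_j$, so the
bound of Theorem~\ref{thm:cip} is unchanged.

\end{document}
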